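\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Mbar}{\overline{\mathscr{M}}}
\newcommand{\LD}{\langle}
\newcommand{\RD}{\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\title[A short proof of the LG/CY correspondence]{A short proof of the LG/CY correspondence of all genera for elliptic orbifold $\mathbb{P}^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

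\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

The Landau-Ginzburg/Calabi-Yau (LG/CY) correspondence predicts that two enumerative theories built from one polynomial determine each other. Let $W$ be a nondegenerate quasihomogeneous polynomial whose weights add up to $1$. Let $G$ be a group of diagonal symmetries of $W$ containing the exponential grading element $J$. The Calabi-Yau side is the Gromov-Witten theory of the orbifold $\cX=[\{W=0\}/(G/\LD J\RD)]$. The Landau-Ginzburg side is the FJRW-theory of $(W,G)$ \cite{FJR}. Each side has a state space, a Givental cone $\cL$ recording genus zero, and total ancestor and descendant potentials $\cA$ and $\cD$ recording all genera. Ruan proposed the following comparison (see \cite{CR,KS}).

\begin{conj}\label{conj}
\begin{itemize}
\item[(1)] The two state spaces are isomorphic as graded vector spaces.
\item[(2)] After analytic continuation in the K\"ahler parameter, a degree-preserving symplectic isomorphism $\UU$ with coefficients in $\CC[z,z^{-1}]$ carries $\cL_{FJRW}$ to $\cL_{GW}$.
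\item[(3)] After analytic continuation, the quantization $\widehat{\UU}$ carries the total FJRW potential to a constant multiple of the total Gromov-Witten potential.
\end{itemize}
\end{conj}

Krawitz and Shen \cite{KS}, using work of Milanov and Ruan \cite{MR}, proved this for three cubics with $G=G_{\max}$:
\begin{align*}
P_8&=w_1^3+w_2^3+w_3^3, & \cX&=\mathbb{P}^1_{3,3,3},\\
X_9^T&=w_1^3+w_1w_2^2+w_2w_3^2, & \cX&=\mathbb{P}^1_{4,4,2},\\
J_{10}^T&=w_1^3+w_2^3+w_1w_3^2, & \cX&=\mathbb{P}^1_{6,3,2}.
\end{align*}
This article gives a short proof of their result, including the convergence that analytic continuation presupposes. Let $s$ denote the coordinate along the class $P$ of complex degree one, and let $\mu$ be the dimension of the state space.

\begin{thm}\label{thm:conv}
In the three cases, every ancestor correlator function is a polynomial in the coordinates other than $s$. Its coefficients converge near $q=e^s=0$ in Gromov-Witten theory, and near $s=0$ in FJRW-theory.
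\end{thm}

The main theorem is the following. The operators in it are defined in Section \ref{sec:review}.

\begin{thm}\label{thm:main}
Conjecture \ref{conj} holds in all genera in the three cases. More precisely, there are a graded isometry of the state spaces and a matrix $\gamma=\mat abcd\in SL_2(\CC)$ with $d\neq0$ such that the Gromov-Witten ancestor correlators continue analytically along a common path to $\gamma(0)$. For small $s$ and $\tau=\gamma(s)=\frac{as+b}{cs+d}$ they satisfy
\[
\cA_{GW}(\tau)=(cs+d)^{-\mu/24}\,\big(S_\tau\UU_\gamma S_s^{-1}\big)^{\wedge}\,\cA_{FJRW}(s).
\]
Moreover $\cL_{GW}=\UU_\gamma\cL_{FJRW}$ and $\cD_{GW}=\mathrm{const}\cdot\widehat{\UU}_\gamma\cD_{FJRW}$.
\end{thm}

The proof never matches an invariant of one theory with an invariant of the other. Call classes $x_1,\dots,x_N$ of the appropriate degrees a \emph{frame} if the quantum ring along $\sum t_ix_i$ is the polynomial ring $\CC[x_1,\dots,x_N]$; see Definition \ref{df:frame}. The technical content is in two statements.

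\begin{thm}\label{thm:unique}
On each of the three state spaces, any two homogeneous genus-0 theories that admit frames are related by analytic continuation, an element of $SL_2(\CC)$ and a graded isometry.
\end{thm}

\begin{thm}\label{thm:frames}
FJRW-theory at $s=0$ and Gromov-Witten theory at small $q\neq0$ admit frames.
\end{thm}

For Theorem \ref{thm:unique} we attach a polynomial $\check W$ to each frame. This polynomial determines the theory up to the stated equivalence. Moving the frame and the K\"ahler parameter moves $\check W$ over an open set. The polynomials that occur form a constructible open set, which is connected, so there is only one equivalence class. For Theorem \ref{thm:frames}, beyond the two undeformed rings, we need the 3-spin four-point number and the identity map of $\cX$.

\subsection{Relation to earlier work}

The proof in \cite{KS,MR} identifies both theories with limits of a global Saito-Givental B-model. It requires periods, flat coordinates, case-by-case reconstructions and separate growth estimates on each side. Milanov and Shen \cite{MS} extended that method to other polynomials. The closest proof without a B-model is that of Shen and Zhou \cite{SZ1,SZ2}, for Fermat polynomials. They work out the WDVV equations of each model, recognize Ramanujan's identities, and match initial values with expansions of quasi-modular forms at elliptic points. Basalaev and Priddis \cite{BP} use modular forms to find the Givental action for $w_1^4+w_2^4+w_3^2$. Chang, Chao and Fan \cite{CCF} approach Fermat hypersurfaces through mixed-spin-P fields.

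Our argument treats the three cases at once until Section \ref{sec:lgcy}. It uses no primitive forms, periods, modular identities or semisimple reconstruction. In exchange, it does not compute $\gamma$, and it does not reprove the mirror theorems or the quasi-modularity obtained in those papers.

Several ideas are borrowed.
\begin{itemize}
\item The $SL_2$-symmetry is due to Dubrovin \cite{D} in genus zero, and to Milanov--Ruan \cite{MR} and Basalaev \cite{B} in all genera. Lemma \ref{lm:sl2} proves it by the $\mathfrak{sl}_2$-calculus familiar from quasi-modular forms.
\item WDVV is reduced to ordinary differential equations, in examples, in \cite{D,ST,SZ1}.
\item Lemma \ref{lm:poisson} is a form of a theorem of Hertling, Manin and Teleman \cite{HMT}. The polynomial $\check W$ is the generating function of a smooth spectral cover, as in \cite{H}.
\item The one-parameter ambiguity in Lemma \ref{lm:rigid} is the counterpart of the choice of Saito's primitive form \cite{S}. The last step of that lemma is the reconstruction argument of \cite{KM,FJR}.
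\item The passage to higher genus by Getzler's relation and $g$-reduction follows \cite{KS}.
\end{itemize}
All of these steps are proved below. I have not found in the literature the use of rigidity and connectedness to produce the analytic continuation.

We quote the axioms of the two theories \cite{AGV,FJR}, Givental's formalism, the FJRW ring \cite{Kr}, the 3-spin four-point number \cite{JKV}, and two tautological relations \cite{Ge,FP}. No result of \cite{KS} or \cite{MR} is assumed.

Section \ref{sec:review} fixes the formalism. Section \ref{sec:rec} proves Theorem \ref{thm:unique} and expresses all genera through genus zero. Section \ref{sec:lgcy} proves the other three theorems.

\section{A review of cohomological field theories}\label{sec:review}

\subsection{State spaces and families}

Let $(m_1,m_2,m_3)$ be $(3,3,3)$, $(4,4,2)$ or $(6,3,2)$, and let $N=3,2,2$ respectively. Put $q_i=1/m_i$, so that $q_i\le\frac13$ for $i\le N$. We use complex degrees. The Chen-Ruan cohomology $H=\bigoplus_e H_e$ of $\cX=\mathbb{P}^1_{m_1,m_2,m_3}$ is
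\[
H=\CC\one\oplus V\oplus\CC P .
\]
Here $\deg\one=0$, $\deg P=1$, and $V$ has a basis $\Delta_{i,k}$ of degree $kq_i$, for $1\le i\le3$ and $0<k<m_i$. The pairing $(\ ,\ )$ makes $H_e$ dual to $H_{1-e}$, and $(\one,P)=1$. By inspection,
\begin{equation}\label{eq:hilb}
\sum_e\dim H_e\,T^e=\prod_{i=1}^N\frac{1-T^{1-q_i}}{1-T^{q_i}} .
\end{equation}

A \emph{theory} is a cohomological field theory $\Omega_{g,n}:H^{\otimes n}\to H^*(\Mbar_{g,n})$ with flat unit $\one$ such that
\begin{equation}\label{eq:degree}
\deg\Omega_{g,n}(\alpha_1,\dots,\alpha_n)=g-1+\sum_i\deg\alpha_i .
\end{equation}
A \emph{genus-0 theory} is the same data for $g=0$ only. We write $\LD\alpha_1,\dots,\alpha_n\RD_g$ for the integral of this class and omit $g$ when it is $0$.

Let $\pi$ denote the maps forgetting marked points. A \emph{family} is a solution of
\begin{equation}\label{eq:family}
\partial_s\Omega^s_{g,n}(\alpha_1,\dots,\alpha_n)=\pi_*\Omega^s_{g,n+1}(\alpha_1,\dots,\alpha_n,P).
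\end{equation}
Each theory lies in the formal family $\Omega^s_{g,n}=\sum_k\frac{s^k}{k!}\pi_*\Omega_{g,n+k}(\dots,P,\dots,P)$ over $\CC[[s]]$. By the divisor equation, Gromov-Witten theory is a family over $\CC[[q]]$, where $q=e^s$.

\subsection{Givental's formalism}

We follow \cite{Gi,CG,PPZ}. The space $H((z^{-1}))$, with $\deg z=1$, has the symplectic form $\mathrm{Res}\,(f(-z),f'(z))\,dz$. A theory has potentials $\mathcal F_g$, which generate the integrals of $\psi$-monomials against $\Omega_{g,n}$. They are formal functions of $\mathbf q\in H[z]$ near $-z\one$, extended along that line by the dilaton equation
\[
\mathcal F_g(\lambda\mathbf q)=\lambda^{2-2g}\mathcal F_g(\mathbf q)-\delta_{g,1}\tfrac{\mu}{24}\log\lambda .
\]
Put $\cA(\Omega)=\exp\sum\hbar^{2g-2}\mathcal F_g$, and let $\cL(\Omega)$ be the graph of $d\mathcal F_0$.

For either geometric family, the ancestor potential is $\cA(s)=\cA(\Omega^s)$. The descendant cone and potential, expanded at $sP-z\one$, are given by the ancestor-descendant formula
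\begin{equation}\label{eq:desc}
\cL=S_s^{-1}\cL(\Omega^s),\qquad \cD=e^{F_1(s)}\widehat S_s^{-1}\cA(s),\qquad F_1'(s)=\LD P\RD_1^s .
\end{equation}
The operator $S_s$ is built from genus-0 two-point descendants, and for degree reasons only $\LD\LD\one,\one\RD\RD=s$ contributes. So $S_s\one=\one+sP/z$, and $S_s$ fixes $V\oplus\CC P$. Through \eqref{eq:desc}, a continuation of the ancestor correlators continues $\cL$ and $\cD$.

\subsection{The action of $SL_2(\CC)$}

For $\gamma=\mat abcd\in SL_2(\CC)$ define
\[
\UU_\gamma P=aP-cz\one,\qquad \UU_\gamma\one=d\one-bz^{-1}P,\qquad \UU_\gamma|_V=\mathrm{id}.
\]
This is the standard representation in the basis $(P,-z\one)$. It is symplectic and preserves degrees, and $S_s$ corresponds to $\mat1{-s}01$. Hence $S_{\gamma(s)}\UU_\gamma S_s^{-1}=\UU_{\gamma_s}$, where
\begin{equation}\label{eq:gammas}
\gamma_s=\begin{pmatrix}\lambda^{-1}&0\\0&\lambda\end{pmatrix}\begin{pmatrix}1&0\\u&1\end{pmatrix},\qquad \lambda=cs+d,\quad u=\frac c\lambda .
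\end{equation}

Both factors act on theories. The unipotent factor acts by Givental's graph sum \cite[\S2]{PPZ}, which we denote by $R_u$. Thus $R_u\Omega$ is the sum over stable graphs, weighted by $1/|\mathrm{Aut}|$, with $\Omega$ at the vertices, $\alpha+u\psi\,(\alpha,\one)\one$ at a leg labelled $\alpha$, and $-u\,\one\otimes\one$ at each edge. No translation is needed, because the unit is fixed.

Give $\one,V,P$ the weights $0,1,2$, and give $\Omega_{g,n}(\alpha_1,\dots,\alpha_n)$ the weight $k=2g-2+\sum\mathrm{wt}\,\alpha_i$. The diagonal factor acts by the operator $M_\lambda$ that multiplies this class by $\lambda^k$.

Setting $\gamma_s\Omega=M_\lambda R_u\Omega$ defines an action of the lower triangular group. The corresponding quantized operator is
\[
(\widehat\UU_{\gamma_s}\cA)(\mathbf q)=\big(e^{-\hbar^2u\,\partial_{\one}^2/2}\cA\big)(\UU_{\gamma_s}^{-1}\mathbf q).
\]
The graph sum and the dilaton equation give
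\begin{equation}\label{eq:quant}
\widehat\UU_{\gamma_s}\cA(\Omega)=\lambda^{\mu/24}\cA(\gamma_s\Omega),\qquad \UU_{\gamma_s}\cL(\Omega)=\cL(\gamma_s\Omega).
\end{equation}
As usual, $\widehat\UU_\gamma$ is defined up to a scalar by factorization. We normalize it as $\lambda^{-1/2}\widehat S_{\gamma(s)}^{-1}\widehat\UU_{\gamma_s}\widehat S_s$.

\begin{lm}\label{lm:sl2}
If $\Omega^s$ is a family and $cs+d$ is invertible, then $\gamma_s\Omega^s$ is a family in the parameter $\tau=\gamma(s)$. The same holds for genus-0 families.
\end{lm}

\begin{proof}
Consider the algebra generated by the coordinates of the tensors $\Omega_{g,n}$, modulo the axioms of a theory. It is graded by weight. The shift in $s$ and the action $R_u$ are generated by derivations $D$ and $\delta$ of this algebra, of weights $2$ and $-2$.

We claim that $[\delta,D]$ is multiplication by the weight. It suffices to check this on $\Omega_{g,n}(\alpha_1,\dots,\alpha_n)$ with $\alpha_i\in\{\one,P\}\cup V$. Take the term linear in $u$ of $(R_u\Omega)_{g,n+1}(\alpha_1,\dots,\alpha_n,P)$ and push it forward. Write $\psi_i=\pi^*\psi_i+[i,n+1]$, where $[i,n+1]$ is the divisor on which the two points collide. We obtain $D\delta\,\Omega_{g,n}(\alpha)$ and three further multiples of $\Omega_{g,n}(\alpha)$:
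\begin{itemize}
\item the last leg contributes $2g-2+n$;
\item the corrections $[i,n+1]$ contribute $1$ for each $\alpha_i=P$;
\item the one-edge graphs $[i,n+1]$ contribute $-1$ for each $\alpha_i=\one$.
\end{itemize}
Their sum is the weight, as claimed.

For $f$ of weight $k$ it follows that $e^{u\delta}Df=(D+ku-u^2\delta)e^{u\delta}f$. The value of $f$ on $\gamma_s\Omega^s$ is $\lambda^k(e^{u\delta}f)(\Omega^s)$. Since $\partial_\tau=\lambda^2\partial_s$, $\partial_s\lambda=u\lambda$ and $\partial_su=-u^2$, its $\tau$-derivative is
\[
\lambda^{k+2}\big((D+ku-u^2\delta)e^{u\delta}f\big)(\Omega^s)=(Df)(\gamma_s\Omega^s).
\]
This is \eqref{eq:family}.
\end{proof}

Since $(\gamma'\gamma)_s=\gamma'_{\gamma(s)}\gamma_s$, these transformations obey the group law of $SL_2(\CC)$. They commute with the group $K$ of graded isometries of $V$.

\section{Reconstruction}\label{sec:rec}

\subsection{WDVV as an ordinary differential equation}

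A genus-0 theory is equivalent to its potential, a homogeneous formal solution of the WDVV equations with unit \cite[Ch.~III]{M}. At the point $t_0\one+v+sP$, with $v\in V$, the potential of a family is
\[
F=\tfrac12t_0^2s+\tfrac12t_0(v,v)+\Phi(v,s).
\]
Give the coordinates on $H_e$ the degree $1-e$. Then $\Phi(\cdot,s)$ lies in the finite-dimensional space $\mathcal P$ of polynomials on $V$ of weighted degree $2$. We write $\Phi=\Phi_3+\Phi_4+\cdots$ for its decomposition by ordinary degree, and a dot for $\partial_s$.

\begin{lm}\label{lm:ode}
There is a quadratic map $Q:\mathcal P\to\mathcal P$ such that every family satisfies $\dot\Phi=Q(\Phi)$. Consequently:
\begin{itemize}
\item[(1)] $\Phi$ converges for every family over $\CC[[s]]$ or $\CC[[q]]$;
\item[(2)] $\Omega\mapsto\Phi(\cdot,0)$ identifies the genus-0 theories with a Zariski closed subset of $\mathcal P$.
\end{itemize}
\end{lm}

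\begin{proof}
Let $\star$ be the quantum product, and let $\alpha,\beta\in V$ be orthonormal. The identity $(\alpha\star\alpha,\beta\star\beta)=(\alpha\star\beta,\alpha\star\beta)$ reads
\begin{equation}\label{eq:wdvv}
\partial_\alpha^2\dot\Phi+\partial_\beta^2\dot\Phi=(\nabla\partial_\alpha\partial_\beta\Phi,\nabla\partial_\alpha\partial_\beta\Phi)-(\nabla\partial_\alpha^2\Phi,\nabla\partial_\beta^2\Phi),
\end{equation}
where $\nabla$ is the gradient on $V$. Each unit vector $\alpha$ belongs to an orthonormal triple, and the three left sides for that triple determine $\partial_\alpha^2\dot\Phi$. So the left sides determine the Hessian of $\dot\Phi$, and hence $\dot\Phi$. A left inverse of this injective linear map gives $Q$.

Over $\CC[[s]]$, convergence is Cauchy's theorem. Over $\CC[[q]]$, write $\Phi=\sum\Phi^{(n)}q^n$ and polarize $Q$, so that $n\Phi^{(n)}=\sum_{i=0}^nQ(\Phi^{(i)},\Phi^{(n-i)})$. For large $n$ the norms $b_n=\|\Phi^{(n)}\|$ therefore satisfy $b_n\le\sum_{0<i<n}b_ib_{n-i}$. Comparison with the Catalan recursion gives $b_n\le(4B)^n$ for some $B$ and all $n\geq1$.

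Finally, the Taylor coefficients of a solution of $\dot\Phi=Q(\Phi)$ are polynomials in its initial value. The full WDVV system is thus a set of polynomial conditions on that value.
\end{proof}

A genus-0 theory now defines a holomorphic germ of a family at $s=0$. Call the set of all its analytic continuations a \emph{complete family}. It is a connected Riemann surface spread over $\CC$, and it stays connected when the discrete set over the pole of $\gamma$ is removed. So Lemma \ref{lm:sl2} gives an action of $SL_2(\CC)\times K$ on complete families.

Let $[\Omega]$ be the orbit of the complete family of $\Omega$. It is unchanged when we apply $M_\lambda$, $R_u$ or $K$, or replace $\Omega$ by $\Omega^s$. Theorem \ref{thm:unique} asserts that all genus-0 theories with frames have the same $[\Omega]$.

\subsection{Frames and superpotentials}

Fix a genus-0 theory and $x=(x_1,\dots,x_N)\in\prod_{i\le N}H_{q_i}$. The quantum product at $\sum t_ix_i$ makes $H[t]=H\otimes\CC[t_1,\dots,t_N]$ a graded ring, with $\deg t_i=1-q_i$. Note that
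\begin{equation}\label{eq:small}
\deg t_it_j>1 .
\end{equation}
Let $\phi:\CC[p_1,\dots,p_N]\to H[t]$ be the ring map $p_i\mapsto x_i$, where $\deg p_i=q_i$.

\begin{df}\label{df:frame}
The tuple $x$ is a \emph{frame} if $\phi$ is an isomorphism. We then put $r_i=\phi^{-1}(t_i)$ and call $\check W=\sum q_ip_ir_i$ its \emph{superpotential}.
\end{df}

By \eqref{eq:hilb} the two rings have the same Hilbert series. So $x$ is a frame as soon as $\phi$ is surjective, and this need only be checked in degrees $\le1$. In particular it is a Zariski open condition on $(\Omega,x)$.

We need one general fact. Let $\xi\mapsto\mathbf t(\xi)$ be a holomorphic map from an open subset of $\CC^m$ to the domain of $F$, and put $C_k=(\partial_k\mathbf t)\star$. These operators commute. They satisfy $\partial_kC_l=\partial_lC_k$, because $C_k$ is the $\xi_k$-derivative of the Hessian of $F$ at $\mathbf t(\xi)$.

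\begin{lm}\label{lm:poisson}
Let $h(\xi,p)$ and $h'(\xi,p)$ be holomorphic in $\xi$ and polynomial in $p$. If both vanish at $p=C(\xi)$, then so does
\[
\{h,h'\}=\sum_k\big(\partial_{\xi_k}h\,\partial_{p_k}h'-\partial_{p_k}h\,\partial_{\xi_k}h'\big).
\]
\end{lm}

\begin{proof}
Differentiating $h(\xi,C)=0$ monomial by monomial gives
\[
(\partial_{\xi_l}h)(\xi,C)=-\sum_kB_k(\partial_lC_k).
\]
Here $B_k$ is a sum of operators $Z\mapsto YZY'$ on $\mathrm{End}\,H$, with $Y,Y'$ polynomials in $C$. If $Z$ commutes with all $C_l$, then $B_k(Z)=(\partial_{p_k}h)(\xi,C)Z$. Define $B'_l$ from $h'$ in the same way, apply it, and sum over $l$:
\[
\sum_l(\partial_{\xi_l}h\,\partial_{p_l}h')(\xi,C)=-\sum_{k,l}B'_lB_k(\partial_lC_k).
\]
Since $B_k$ and $B'_l$ commute, the right side is symmetric in $h$ and $h'$.
\end{proof}

\begin{lm}\label{lm:open}
Let $x$ be a frame of $\Omega$. Then $\partial_i\check W=r_i$. The map sending $(s,x')$ to the superpotential of $(\Omega^s,x')$ is a local biholomorphism, at $(0,x)$, to the space $\CC[p]_1$ of polynomials of degree $1$.
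\end{lm}

\begin{proof}
Apply Lemma \ref{lm:poisson} to $\mathbf t=\sum t_ix_i$ and the relations $t_i-r_i(p)$. As $\phi$ is injective, we get $\partial_ir_j=\partial_jr_i$. Euler's identity then gives $\partial_i\check W=r_i$.

Now let $\mathbf t=s(\epsilon)P+\sum t_ix_i(\epsilon)$, and let $p_0$ be the variable conjugate to $\epsilon$. The polynomial $h=\phi^{-1}(\partial_\epsilon\mathbf t)$ has degree $1$ in $p$. The bracket of the relations $t_i-r_i(\epsilon,p)$ and $p_0-h(\epsilon,p)$ gives $\partial_\epsilon r_i=-\partial_ih$. Hence $\partial_\epsilon\check W=-h$, that is,
\[
\phi(\partial_\epsilon\check W)=-(\partial_\epsilon s)\,P-\sum_it_i\,\partial_\epsilon x_i .
\]
By \eqref{eq:small}, $H[t]_1=\CC P\oplus\bigoplus_it_iH_{q_i}$. So the differential is an isomorphism.
\end{proof}

\subsection{Genus-0 reconstruction}

Write $C_i(t)=x_i\star=X_i+\sum_jt_jC_{ij}+\cdots$, and denote the product at $t=0$ by juxtaposition. Since $(C_{ij}\alpha,\beta)=\LD x_i,x_j,\alpha,\beta\RD$, the operators $C_{ij}$ are self-adjoint and symmetric in $i,j$. For $y\in V$ define the skew operator $A(y)\alpha=(\alpha,\one)y-(\alpha,y)\one$. It kills $\one$, and
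\begin{equation}\label{eq:comm}
\begin{split}
([A(y),X_i]\alpha,\beta)={}&(\alpha,x_i)(\beta,y)+(\alpha,y)(\beta,x_i)\\
&-(\alpha,x_iy)(\beta,\one)-(\alpha,\one)(\beta,x_iy).
\end{split}
\end{equation}
Let $\Theta_u=\mathrm{id}-u\sum_jt_jA(x_j)$. This is a graded $\CC[t]$-linear automorphism of $H[t]$.

\begin{lm}\label{lm:Ru}
Let $x$ be a frame of $\Omega$.
\begin{itemize}
\item[(1)] The tuple $x$ is also a frame of $R_u\Omega$, with map $\phi_u=\Theta_u\phi$.
\item[(2)] The quartic $\Phi_4(v,0)$ is not a multiple of $(v,v)^2$.
\end{itemize}
\end{lm}

\begin{proof}
The graph sum $R_u$ fixes the three-point correlators. It adds to $\LD\alpha_1,\dots,\alpha_4\RD$ the quantity
\begin{equation}\label{eq:four}
u\sum_i(\alpha_i,\one)\LD\alpha_1,\dots,\widehat{\alpha_i},\dots,\alpha_4\RD-u\sum_{ij|kl}(\alpha_i,\alpha_j)(\alpha_k,\alpha_l).
\end{equation}
As $(x_i,x_j)=0$, comparison with \eqref{eq:comm} shows that $C_{ij}$ changes by $-u[A(x_j),X_i]$. So $C_i(t)$ is conjugated by $\Theta_u$ modulo $(t)^2$. By \eqref{eq:small}, $\phi_u=\Theta_u\phi$ in degrees $\le1$. Hence $x$ is a frame of $R_u\Omega$ with the same $r_i$. The map $\phi_u\phi^{-1}$ is then $\CC[t]$-linear and agrees with $\Theta_u$ on $H$. This proves (1).

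Suppose (2) fails. By \eqref{eq:four}, $R_u$ adds $-3u(v,v)^2$ to $\LD v,v,v,v\RD$. So by (1) we may assume $\Phi_4=0$ at $s=0$. The terms of \eqref{eq:wdvv} linear in $v$ then give $\dot\Phi_3=0$ there. Thus all four-point correlators vanish, and $C_{ij}=0$. By \eqref{eq:small}, $\phi$ maps polynomials of degree $\le1$ into $H$. So its image misses $t_i$, a contradiction.
\end{proof}

\begin{lm}\label{lm:rigid}
If frames $x$ of $\Omega$ and $x'$ of $\Omega'$ have the same superpotential, then $[\Omega]=[\Omega']$.
\end{lm}

\begin{proof}
By Lemma \ref{lm:open}, the graded ring isomorphism $\Theta=\phi'\phi^{-1}$ is $\CC[t]$-linear.

\emph{Normalization.} Let $T=\Theta|_{t=0}$ and write $TP=\lambda^2P$. The pairing $(\alpha,\beta)$ is the coefficient of $P$ in $\alpha\beta$, so $T$ multiplies it by $\lambda^2$. The genus-0 theory $\lambda^{-2}\Omega'_{0,n}\circ T^{\otimes n}$ is therefore obtained from $\Omega'$ by $M_\lambda$ and an element of $K$. It has the frame $T^{-1}x'=x$, with the same superpotential. Replacing $\Omega'$ by it, we may assume $x'=x$ and $T=\mathrm{id}$.

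\emph{Determination of $\Theta$.} By \eqref{eq:small}, $\Theta=\mathrm{id}+\sum t_jA_j$, with $A_j\in\mathrm{End}\,H$ of degree $q_j-1$. From $C_i'\Theta=\Theta C_i$ we get
\[
C'_{ij}-C_{ij}=[A_j,X_i].
\]
The left side is self-adjoint, so $A_j+A_j^*$ commutes with all $X_i$. It kills $\one$ because it lowers degrees, and the $X_i$ generate $H$ from $\one$. Hence $A_j$ is skew.

The form $(A_j\alpha,\beta)$ vanishes unless $(1-\deg\alpha)+(1-\deg\beta)=q_j$. For $\alpha,\beta\in V$ the only solution is $\frac16+\frac16=\frac13$, in the case $(6,3,2)$. There $H_{5/6}$ is a line, so the skew form vanishes on it. Thus $A_j=A(y_j)$ with $y_j=A_jP\in H_{q_j}$.

By \eqref{eq:comm}, the symmetry of $[A_j,X_i]$ in $i,j$ gives
\[
(v,x_i)(v,y_j)=(v,x_j)(v,y_i)\qquad(v\in V).
\]
The $x_i$ are linearly independent and $N\ge2$. Unique factorization gives $y_j=-ux_j$ with one constant $u$. So $\Theta=\Theta_u$. By Lemma \ref{lm:Ru}, $\Omega'$ and $R_u\Omega$ define the same product on $H[t]$.

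\emph{The remaining correlators.} We now know that $\Omega'$ and $R_u\Omega$ have the same correlators $\LD x_{i_1},\dots,x_{i_{n-2}},\alpha,\beta\RD$ and the same three-point correlators. Suppose they agree on fewer than $n$ points, where $n\ge4$. Let $E$ be the difference of their $n$-point correlators. For any list $Z$ of $n-3$ insertions, WDVV gives
\[
E(\alpha\beta,\zeta,\eta,Z)=E(\alpha\zeta,\beta,\eta,Z)+E(\alpha,\zeta,\beta\eta,Z)-E(\alpha,\beta,\zeta\eta,Z).
\]
So the classes $\alpha$ with $E(\alpha,\cdot,\cdot,Z)=0$ form a subalgebra, and it contains $\one$. The $x_i$ generate $H$. In the identity $E(x_{i_1},\dots,x_{i_{n-2}},\cdot,\cdot)=0$ we may therefore replace them, one at a time, by arbitrary classes. Hence $E=0$, and by induction $\Omega'=R_u\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Let $\mathcal U\subset\CC[p]_1$ be the set of superpotentials of all frames of all genus-0 theories. We may assume it is nonempty. By Lemma \ref{lm:ode}, the pairs $(\Omega,x)$ with $x$ a frame form a quasi-affine variety, and $\check W$ is a regular map on it. So $\mathcal U$ is constructible, by Chevalley's theorem. By Lemma \ref{lm:open} it is open in the classical topology. It therefore contains a nonempty Zariski open subset of $\CC[p]_1$. That subset is connected and dense, so $\mathcal U$ is connected.

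By Lemma \ref{lm:rigid}, $\check W\mapsto[\Omega]$ is a well-defined function on $\mathcal U$. By Lemma \ref{lm:open} and the equality $[\Omega^s]=[\Omega]$, it is locally constant. Hence it is constant.
\end{proof}

\subsection{Higher genus reconstruction}

We use two tautological relations. The first is $g$-reduction \cite[Proposition 2]{FP}: on $\Mbar_{g,n}$, a monomial in $\psi$- and $\kappa$-classes of degree at least $\max(g,1)$ is a sum of push-forwards of tautological classes from boundary divisors. The second is Getzler's relation on $\Mbar_{1,4}$, in the notation of \cite[\S1]{Ge}:
\begin{equation}\label{eq:getzler}
12\delta_{2,2}-4\delta_{2,3}-2\delta_{2,4}+6\delta_{3,4}+\delta_{0,3}+\delta_{0,4}-2\delta_\beta=0 .
\end{equation}

\begin{lm}\label{lm:higher}
Let $\ell$ be a linear form on quartics on $V$ with $\ell((v,v)^2)=0$. For each tautological class $\xi$ and each list of insertions $\alpha$, there is a polynomial in $\Phi\in\mathcal P$ and $1/\ell(\Phi_4)$ that equals $\int\xi\,\Omega^s_{g,n}(\alpha)$ for every family over $\CC[[s]]$ or $\CC[[q]]$ with $\ell(\Phi_4)\not\equiv0$.
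\end{lm}

\begin{proof}
Tautological classes are combinations of strata decorated by $\psi$- and $\kappa$-classes. By the splitting axioms we may take $\xi$ to be a monomial. By \eqref{eq:degree}, the integral vanishes unless
\[
\deg\xi=2g-2+\sum_i(1-\deg\alpha_i).
\]
So $g$-reduction applies unless $g\le1$ and $\deg\xi=0$. Induction on $3g-3+n$ reduces us to primary correlators of genus $0$ and $1$.

Those of genus $0$ are polynomials in $\Phi$, by Lemma \ref{lm:ode}. Those of genus $1$ vanish unless every insertion is $P$, so they are derivatives of $f=\LD P\RD_1^s$. By Lemma \ref{lm:ode} again, it suffices to express $f$.

Integrate $\Omega^s_{1,4}(v,v,v,v)$, with $v\in V$, over \eqref{eq:getzler}. The last three strata have only rational components and give polynomials in $\Phi$. On the first four, the genus-1 vertex must carry only $P$, so each adjacent vertex receives $\one$. This kills $\delta_{2,3}$, whose genus-1 vertex has a marking. It also kills $\delta_{2,4}$, whose adjacent vertex is four-valent. The stratum $\delta_{2,2}$ gives a multiple of $\dot f\,(v,v)^2$, and $\delta_{3,4}$ gives a nonzero multiple of $f\,\Phi_4(v)$. Applying $\ell$, we find that $f\,\ell(\Phi_4)$ is a fixed polynomial in $\Phi$.
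\end{proof}

\section{LG/CY correspondence of all genera}\label{sec:lgcy}

We prove the two halves of Theorem \ref{thm:frames}, and then deduce Theorems \ref{thm:conv} and \ref{thm:main}.

\subsection{Fan-Jarvis-Ruan-Witten theory}

FJRW-theory is a cohomological field theory with flat unit satisfying \eqref{eq:degree} \cite[Theorems 4.1.8 and 4.2.2]{FJR}. We label its sectors by triples of phases $\theta\in(\mathbb Q/\mathbb Z)^3$, represented in $[0,1)^3$. The unit lies in the sector $J=(\frac13,\frac13,\frac13)$, and $P$ lies in the sector $-J$. We use two further axioms, in genus zero.
\begin{itemize}
\item (Selection rule) A correlator vanishes unless the coarse line bundle degrees $\deg|\mathscr L_k|=\frac{n-2}3-\sum_{\text{markings}}\theta_k$ are integers, for $k=1,2,3$.
\item (Concavity) If no marking has a zero phase and no $\mathscr L_k$ has a nonzero section on any fibre, then the virtual class is the Euler class of $(R^1\pi_*\bigoplus_k\mathscr L_k)^\vee$.
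\end{itemize}

Let $\rho_i$ be the columns of the inverse of the exponent matrix of $W$. Krawitz's theorem \cite[Theorem 1.2]{Kr} applies because the weights of $W$ are less than $\frac12$. It identifies the FJRW ring with the Milnor ring of the transposed polynomial, by a map sending the variable $p_i$ to a class $x_i$ in the sector $J+\rho_i$. The transposes are
\[
p_1^3+p_2^3+p_3^3,\qquad p_1^3p_2+p_2^2p_3+p_3^2,\qquad p_1^3p_3+p_2^3+p_3^2 .
\]
Eliminating $p_3$ in the last two cases, we obtain the ring $\CC[p_1,\dots,p_N]/(h_1,\dots,h_N)$, with $\deg x_i=q_i$ and the following data.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c||l|l}
W&\rho_1,\dots,\rho_N&h_1,\dots,h_N\\\hline
P_8&(\frac13,0,0),\ (0,\frac13,0),\ (0,0,\frac13)&p_1^2,\ p_2^2,\ p_3^2\\\hline
X_9^T&(\frac13,-\frac16,\frac1{12}),\ (0,\frac12,-\frac14)&p_1^2p_2,\ p_1^3-p_2^3\\\hline
J_{10}^T&(\frac13,0,-\frac16),\ (0,\frac13,0)&p_1^5,\ p_2^2
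\end{array}
\]
This complete intersection has the Hilbert series \eqref{eq:hilb}. Nondegenerate symmetric forms of equal rank over $\CC$ are isomorphic. So the state space can be identified with $H$ by a graded isometry preserving $\one$ and $P$. This is part (1) of the conjecture.

\begin{lm}
The classes $x_1,\dots,x_N$ form a frame of FJRW-theory.
\end{lm}

\begin{proof}
Give the sector $\theta$ the charge $\theta-J$, and give $t_i$ the charge $-\rho_i$. By the selection rule, charges add under the product of $H[t]$. The element $\phi(h_i)$ has degree $1-q_i$ and charge $-\rho_i$, and it vanishes at $t=0$. Degrees alone allow only multiples of the $t_j$ and, for $J_{10}^T$, of $t_2x_1$. Comparing charges gives
\[
\phi(h_i)=b_it_i,\qquad b_i\in\CC .
\]
The $x_i$ generate $H[t]$ over $\CC[t]$, by the graded Nakayama lemma. So it suffices to prove that every $b_i$ is nonzero.

{\bf The monomial relations.} Except when $W=X_9^T$ and $i=2$, the relation $h_i$ is a monomial and $W$ contains $w_i^3$. Let $y_i\neq0$ be the class of $h_i/p_i$ at $t=0$. Since $x_iP=0$, we have $b_i=\LD x_i,x_i,y_i,P\RD$. With the $i$-th coordinate written first, the phases are as follows.
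\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l||c|c}
&x_i&y_i\\\hline
P_8,\text{ or }J_{10}^T\text{ with }i=2&(\frac23,\frac13,\frac13)&(\frac23,\frac13,\frac13)\\\hline
X_9^T\text{ with }i=1&(\frac23,\frac16,\frac5{12})&(\frac23,\frac23,\frac16)\\\hline
J_{10}^T\text{ with }i=1&(\frac23,\frac13,\frac16)&(\frac23,\frac13,\frac23)
\end{array}
\]
In each row, on a smooth curve, $|\mathscr L_i|$ has degree $-2$ and the other two bundles have degree $-1$.

On a component of a nodal curve, with marking phases $\theta_k$ and $\theta_k'$, the degree of $|\mathscr L_k|$ is $\lfloor\frac13-\theta_k-\theta_k'\rfloor$. This is negative unless $\theta_k=\theta_k'=\frac16$. In that case the degree is $0$, the node is untwisted for $\mathscr L_k$, and the other component has degree $-1$. A section then vanishes at the node, and so everywhere. Concavity therefore applies.

Only $\mathscr L_i$ contributes to $R^1\pi_*$. It is a cube root of $\omega_{\log}$ with all four phases $\frac23$. Hence $b_i$ is a nonzero multiple of the four-point number of 3-spin theory. That number is $\frac13$ \cite{JKV}, so $b_i\ne0$.

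{\bf The remaining relation.} For $X_9^T$, Lemma \ref{lm:poisson} shows that
\[
\{p_1^2p_2-b_1t_1,\ p_1^3-p_2^3-b_2t_2\}=(b_2-3b_1)\,p_1^2
\]
vanishes in $H[t]$. Since $x_1^2\ne0$, we get $b_2=3b_1\neq0$.
\end{proof}

\subsection{Gromov-Witten theory}

The genus-0 theory converges for small $q$, by Lemma \ref{lm:ode}. Recall that $(\Delta_{i,k},\Delta_{i,m_i-k})=1/m_i$. In the Chen-Ruan ring we have $\Delta_{i,1}\Delta_{i,k}=\Delta_{i,k+1}$, where $\Delta_{i,m_i}$ means $P/m_i$. Classes at different orbifold points multiply to zero.

\begin{lm}
For small $q\ne0$, the classes $x_i=\Delta_{i,1}$ with $i\le N$ form a frame.
\end{lm}

\begin{proof}
A stable map of degree one has a single nonconstant component, and this component is isomorphic to $\cX$. In genus zero, each of its three orbifold points is a marking or a node leading to at least two markings. With three markings, the only such map is therefore the identity of $\cX$, which is unobstructed. So $\LD\Delta_{1,1},\Delta_{2,1},\Delta_{3,1}\RD$ equals $1$ in degree one, and all other degree-one three-point invariants of basis classes vanish.

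Let $\mathfrak m\subset H[t]$ be the ideal of elements of positive degree. It suffices to show that the $x_i$ span $\mathfrak m/\mathfrak m^2$. This space is a quotient of
\[
\mathfrak m/(t)\mathfrak m=V\oplus\CC P\oplus\bigoplus_{i\le N}\CC t_i .
\]
For $\alpha,\beta\in V$, the image of $\alpha\star\beta$ in the latter space is
\[
(\alpha\star\beta)|_{t=0}+\sum_it_i\;q\partial_q\LD\alpha,\beta,x_i\RD,
\]
by the divisor equation. Thus the image of $\mathfrak m^2$ contains
\begin{align*}
\Delta_{i,1}\star\Delta_{i,k}&=\Delta_{i,k+1}+O(q), && 0<k<m_i,\\
q^{-1}\Delta_{j,1}\star\Delta_{k,1}&=m_i\Delta_{i,m_i-1}+t_i+O(q), && \{i,j,k\}=\{1,2,3\}.
\end{align*}
When $N=2$ we read $t_3=0$, and the second line for $i=3$ is $2\Delta_{3,1}+O(q)$. At $q=0$, these vectors and $x_1,\dots,x_N$ span $\mathfrak m/(t)\mathfrak m$. So they span it for small $q\neq0$.
\end{proof}

This completes the proof of Theorem \ref{thm:frames}.

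\subsection{Convergence}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
An ancestor correlator function at $t_0\one+v+sP$ does not depend on $t_0$. By \eqref{eq:degree} it is a polynomial in $v$, and its coefficients are integrals of tautological classes against $\Omega^s$.

For either theory, Theorem \ref{thm:frames} and Lemma \ref{lm:Ru}(2) provide an $\ell$ as in Lemma \ref{lm:higher} with $\ell(\Phi_4)\not\equiv0$. By Lemmas \ref{lm:ode} and \ref{lm:higher}, each coefficient is a convergent series divided by a power of $\ell(\Phi_4)$. It is also a formal power series in $s$, or in $q$, so it has no pole at the origin. Hence all coefficients converge on one disc, chosen so that $\Phi$ converges on it and $\ell(\Phi_4)$ has no zero in it other than the origin.
\end{proof}

\subsection{Proof of the main theorem}

The next lemma serves only to show that $s=0$ corresponds to a finite value of the Gromov-Witten parameter, which we now call $\tau$.

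\begin{lm}\label{lm:half}
Every analytic continuation of the genus-0 Gromov-Witten family stays in the half-plane $\mathrm{Re}\,\tau<0$.
\end{lm}

\begin{proof}
We have $\deg T_{\cX}=0$. By Riemann-Hurwitz, a rational orbicurve with at most two special points has no nonconstant map to $\cX$. So an unmarked genus-1 stable map of positive degree has a smooth domain. It is then an \'etale cover, and it is unobstructed.

Such covers correspond to the finite-index subgroups of $\mathbb Z^2\subset\pi_1(\cX)=\mathbb Z^2\rtimes\mathbb Z/m_1$. The weighted count in degree $m_1n$ is $\sigma_1(n)/(m_1n)$, where $\sigma_1(n)$ is the sum of the divisors of $n$. This gives the known formula (compare \cite{ST})
\[
\LD P\RD_1^\tau=\mathrm{const}+\sum_{n\ge1}\sigma_1(n)\,e^{m_1n\tau}.
\]
It is classical that this Lambert series has no meromorphic continuation across any point of $\mathrm{Re}\,\tau=0$. By Lemma \ref{lm:higher} it is a rational function of $\Phi$. So $\Phi$ cannot be continued across that line.
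\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorems \ref{thm:unique} and \ref{thm:frames}, some element of $SL_2(\CC)\times K$ carries the complete genus-0 FJRW family to the complete genus-0 Gromov-Witten family. Absorb its $K$-component into the identification of the state spaces, and call the other component $\gamma=\mat abcd$. By Lemma \ref{lm:half}, $\gamma$ maps a punctured disc about $0$ into a half-plane. Hence $d\neq0$.

By Lemma \ref{lm:sl2}, $\widetilde\Omega^\tau=\gamma_s\Omega^s_{FJRW}$ is a formal family of all genera centred at $\tau=\gamma(0)$. Its genus-0 part is the continuation of the Gromov-Witten family along some path.

Choose $\ell$ as in Lemma \ref{lm:higher} with $\ell(\Phi_4)\not\equiv0$ on this complete family. Perturb the path to avoid the zeros of $\ell(\Phi_4)$, except possibly at its end. Lemma \ref{lm:higher} expresses the ancestor correlators of $\Omega_{GW}$ and of $\widetilde\Omega$ by the same rational functions of $\Phi$. At the end of the path these functions are power series, and so are holomorphic. Therefore all Gromov-Witten ancestor correlators continue along this path to those of $\widetilde\Omega$.

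Put $\lambda=cs+d$. Now \eqref{eq:quant} gives
\[
\cA_{GW}(\tau)=\cA(\gamma_s\Omega_{FJRW}^s)=\lambda^{-\mu/24}\,\widehat\UU_{\gamma_s}\cA_{FJRW}(s),
\]
where $\UU_{\gamma_s}=S_\tau\UU_\gamma S_s^{-1}$. Together with \eqref{eq:desc}, it also gives
\[
\cL_{GW}=S_\tau^{-1}\UU_{\gamma_s}S_s\,\cL_{FJRW}=\UU_\gamma\cL_{FJRW}.
\]

It remains to compare the descendant potentials. The correlator $\LD P\RD_1$ has weight $2$. The graph sum $R_u$ adds to it $u\mu/24$ from the leg and $-u/2$ from the loop. Since $d\tau=\lambda^{-2}ds$ and $u\,ds=d\log\lambda$,
\[
F_1^{GW}(\tau)=F_1^{FJRW}(s)+\big(\tfrac\mu{24}-\tfrac12\big)\log\lambda+\mathrm{const}.
\]
Substituting in \eqref{eq:desc}, we obtain
\[
\cD_{GW}=\mathrm{const}\cdot\lambda^{-1/2}\,\widehat S_\tau^{-1}\widehat\UU_{\gamma_s}\widehat S_s\,\cD_{FJRW}=\mathrm{const}\cdot\widehat\UU_\gamma\cD_{FJRW}.\qedhere
\]
\end{proof}

\end{document}
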